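\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fe}{\mathfrak e}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sd}{\mathsf d}
\newcommand{\su}{\mathsf u}
\newcommand{\eff}{\mathrm{eff}}
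\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\wick}[1]{{:}#1{:}}

\title[A short proof of the superdiffusive central limit theorem]{A short proof of the superdiffusive central limit theorem for driven diffusive systems at the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cannizzaro, Klose and Moulard showed that the two-dimensional stochastic Burgers equation with a general smooth nonlinearity has a Gaussian limit under a logarithmically superdiffusive scaling. Their proof builds on the analysis of the quadratic equation by Cannizzaro, Moulard and Toninelli. We give a short proof which includes both the quadratic case and the construction of the dynamics. It uses a corrector whose successive terms live on widely separated scales, so that its main integrals are explicit and one contraction estimate controls all errors. The non-quadratic part of the generator is removed by conditioning on the low Fourier modes. The nonlinearity only has to be locally Lipschitz, with the same growth condition as before. We also correct a factor of two in the stated effective diffusivity.
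\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fluctuating hydrodynamics predicts that a driven system with one conserved quantity is described at large scales by the stochastic Burgers equation (SBE), whatever the precise form of its current. In dimension two, Cannizzaro, Klose and Moulard \cite{CKM} confirmed this for a class of stochastic conservation laws. The purpose of this article is to prove their theorem by a short argument that relies only on textbook results.

\subsection{Physical motivation and background}
Consider the formal equation $\partial_tu=\frac12\Delta u+\partial_1F(u)+\nabla\cdot\vec\xi$ on $\R_+\times\R^2$, where $\vec\xi$ is an $\R^2$-valued space-time white noise. The linear part of $F$ disappears in a moving frame, and power counting suggests that terms of degree three and higher are irrelevant. The quadratic term is marginal. Van Beijeren, Kutner and Spohn \cite{vBKS} predicted that it makes the diffusivity in the driven direction grow like $(\log t)^{2/3}$. The mechanism is that each logarithmic scale adds to the current diffusivity an amount proportional to its inverse square root.

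\subsection{The model and main results}
Let $\rho\ge0$ be smooth, even and compactly supported, with $\int\rho=\int\rho^2=1$. The regularised model is
\begin{equation}\label{e:SBE}
\partial_tu=\tfrac12\Delta u+\partial_1\rho^{*2}*F(u)+\nabla\cdot(\rho*\vec\xi\,)\qquad\text{on }\R_+\times\R^2.
\end{equation}

\begin{assumption}\label{a:F}
$F$ is locally Lipschitz and $|F(y)|+|F'(y)|\le Ce^{\kappa y^2}$ for almost every $y$, for some $C<\infty$ and $\kappa\in(0,1/4)$.
\end{assumption}

Let $Z$ be a standard Gaussian and let $c_m=\E[F(Z)\wick{Z^m}]$ be the Hermite coefficients of $F$. In particular $c_1=\E[F(Z)Z]$ and $c_2=\E[F(Z)(Z^2-1)]$. For smooth $F$ as in \cite{CKM}, these are $\E F'(Z)$ and $\E F''(Z)$. Let $\PP$ be the law of a spatial white noise $\eta$ on $\R^2$.

\begin{proposition}\label{p:WP}
Under Assumption~\ref{a:F}, equation \eqref{e:SBE} with $u_0=\rho*\eta$ has a unique global solution in the sense of Definition~\ref{d:sol}. It is a stationary Markov process, and its time reversal has the law of the solution with $-F$ in place of $F$.
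\end{proposition}

For $\tau>e$ put $\nu_\tau=(\log\tau)^{-2/3}$ and $R_\tau=\mathrm{diag}(\nu_\tau,1)$. With $\fe_1,\fe_2$ the canonical basis of $\R^2$, define
\[
u^\tau_t(x)=\tau^{1/2}\nu_\tau^{-1/4}\,u_{\tau t}\big(\tau^{1/2}R_\tau^{-1/2}x-c_1\tau t\,\fe_1\big).
\]
The stationary law $\PP^\tau$ of $u^\tau$ is that of $\rho_\tau*\eta$, where $\rho_\tau=\tau\nu_\tau^{-1/2}\rho(\tau^{1/2}R_\tau^{-1/2}\,\cdot)$. The limit process solves
\begin{equation}\label{e:eff}
\partial_tu^\eff=\tfrac12\nabla\cdot D^\eff\nabla u^\eff+\nabla\cdot\sqrt{D^\eff}\,\vec\xi,\qquad
D^\eff=\mathrm{diag}\Big(\Big(\frac{3c_2^2}{8\pi}\Big)^{2/3},\,1\Big).
\end{equation}

\begin{theorem}\label{t:CLT}
Suppose that Assumption~\ref{a:F} holds and $c_2\ne0$. Let the law of $u_0$ be absolutely continuous with respect to $\PP$. Start $u^\tau$ from $\rho_\tau*u_0$ and $u^\eff$ from $u_0$. Then, for all $0\le t_1\le\dots\le t_k$ and Schwartz functions $\varphi_1,\dots,\varphi_k$, the vector $(u^\tau_{t_j}(\varphi_j))_{j\le k}$ converges in law to $(u^\eff_{t_j}(\varphi_j))_{j\le k}$ as $\tau\to\infty$.
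\end{theorem}

This follows from a stronger statement. Let $P^\tau$ and $P^\eff$ be the semigroups of the two processes, and let $\mathbf E^\tau_{u_0}$ and $\mathbf E^\eff_{u_0}$ be the expectations given $u_0$. Define the isometry $\iota_\tau\colon L^\theta(\PP^\tau)\to L^\theta(\PP)$ by $\iota_\tau G(\eta)=G(\rho_\tau*\eta)$.

\begin{theorem}\label{t:SG}
Suppose that Assumption~\ref{a:F} holds and $c_2\ne0$, and let $\theta\in[1,\infty)$. If $\iota_\tau G^\tau\to G$ in $L^\theta(\PP)$, then
\begin{equation}\label{e:SG}
\sup_{t\ge0}\|\iota_\tau P^\tau_tG^\tau-P^\eff_tG\|_{L^\theta(\PP)}\longrightarrow0 .
\end{equation}
Moreover, for every continuous $\Psi\colon\R^k\to\R$ of polynomial growth and all Schwartz functions $\varphi_1,\dots,\varphi_k$,
\begin{equation}\label{e:FDD}
\sup_{0\le t_1\le\dots\le t_k}\int\Big|\mathbf E^\tau_{u_0}\Psi\big((u^\tau_{t_j}(\varphi_j))_j\big)-\mathbf E^\eff_{u_0}\Psi\big((u^\eff_{t_j}(\varphi_j))_j\big)\Big|^\theta\,\PP(\mathrm du_0)\longrightarrow0 .
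\end{equation}
\end{theorem}

\subsection{Discussion of the main results}
Theorems~\ref{t:CLT} and~\ref{t:SG} are the two main theorems of \cite{CKM}, under a weaker hypothesis. There, $F$ is smooth and $|F^{(n)}(y)|\le\exp(\exp(o(n)))e^{\kappa y^2}$ for all $n$. We keep only the cases $n=0,1$. For instance $F(y)=|y|$, which is excluded in \cite{CKM}, is covered.

\begin{remark}[The constant]
The first entry of $D^\eff$ in \eqref{e:eff} equals $\frac{3^{2/3}}{4\pi^{2/3}}|c_2|^{4/3}$, whereas \cite{CKM} prints $\frac{3^{2/3}}{2\pi^{2/3}}|c_2|^{4/3}$. For $F(y)=\lambda y^2$ we have $c_2=2\lambda$, and \eqref{e:eff} gives $(3/2\pi)^{2/3}\lambda^{4/3}$. This is the value obtained for that same equation in \cite{CMT}. The printed constant therefore appears to be a normalisation slip, and we prove the theorems with the corrected one.
\end{remark}

\subsection{Comparison to the literature}
\begin{itemize}
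\item \emph{The quadratic equation.} Resolvent estimates in Fock space go back to \cite{LQSY,Yau} for the exclusion process, and were adapted to the SBE in \cite{DGHS}. The Gaussian limit for quadratic $F$ is due to Cannizzaro, Moulard and Toninelli \cite{CMT}. Their Ansatz for the resolvent also underlies \cite{CKM} and Moulard's invariance principle for the exclusion process \cite{Mou}. Our corrector is a variant of it. We take from \cite{CMT} the idea of iterating only those splittings which create the two largest momenta, the differential equation for the running diffusivity, and the measurement of errors by the energy in direction $\fe_1$. Our change is to separate consecutive scales by a factor $\log\tau$ instead of $2$, and to stop at momentum $(\log\tau)^{-2}$. The propagator can then depend on a single momentum. The replacement lemma and the weighted a priori estimates of \cite{CMT} reduce to the two angular integrals \eqref{e:ang}. Scale-by-scale correctors appear in a related setting in \cite{CMOW}.

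\item \emph{General nonlinearities.} The role of the Hermite coefficient $c_2$ was found in dimension one in \cite{HQ}; see also \cite{GP}. In \cite{CKM}, the Ansatz of \cite{CMT} is truncated in chaos and in frequency, with a frequency cut-off that is doubly exponential in the chaos index. This calls for commutator estimates, for bounds on each chaos component of the generator, and for fast decay of the $c_m$. The idea of using a low-frequency Ansatz comes from that paper. Ours has low frequency by construction, so we can integrate out the high modes at once, in the spirit of the Boltzmann--Gibbs principle \cite{GJ}. No commutators arise and no decay of $c_m/\sqrt{m!}$ is needed.

\item \emph{The soft parts.} The notion of solution and the use of periodic approximations and exponential weights follow \cite{CKM}; a similar use of weights is in \cite{HL}. An energy inequality replaces the It\^o trick used in \cite{CKM}. The passage from resolvents to Theorem~\ref{t:SG} follows \cite{CMT,CKM}.
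\end{itemize}
No result of these papers is used in the proofs.

\subsection*{Organisation of the article}
Section~\ref{s:prelim} fixes notation. Section~\ref{s:micro} constructs the dynamics and identifies its generator. Section~\ref{s:main} contains the two main estimates and the proof of the theorems.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
For $p=(p_1,\dots,p_n)\in(\R^2)^n$ write
\[
|p|_\parallel^2=\sum_j(\fe_1\cdot p_j)^2,\qquad |p|_\perp^2=\sum_j(\fe_2\cdot p_j)^2,\qquad |p|^2=|p|_\parallel^2+|p|_\perp^2 .
\]
The Fourier transform is $\hat h(k)=\frac1{2\pi}\int e^{-ik\cdot x}h(x)\dd x$, and $\zeta=2\pi\hat\rho$. The function $\zeta$ is real, even and Schwartz, with $|\zeta|\le1$ and $|\zeta(k)-1|\lesssim|k|$. It is analytic, hence non-zero almost everywhere. Implicit constants never depend on $\tau$ or on the chaos index $n$.

\subsection{Gaussian white noise and Fock space}
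We refer to \cite{Jan} for the following facts. The real space $L^2(\PP)$, with norm $\|\cdot\|$, is the orthogonal sum of the Wiener chaoses $\cH_n$. The map $\wick{\eta(h)^n}\mapsto\sqrt{n!}\,\hat h^{\otimes n}$ identifies $\cH_n$ isometrically with the symmetric kernels $f\in L^2((\R^2)^n)$ satisfying $f(-p)=\overline{f(p)}$. A function of $p$ acts on kernels by multiplication, and we set $\|f\|_\parallel=\|\,|p|_\parallel f\|$. Hypercontractivity states that
\begin{equation}\label{e:hyp}
\|f\|_{L^\theta}\le(\theta-1)^{n/2}\|f\|\qquad\text{for }f\in\cH_n,\ \theta\ge2 .
\end{equation}

Let $\su=\rho*\eta$, so that each $\su(x)$ is a standard Gaussian. Let $\cP$ be the space of polynomials in the variables $\su(h)=\eta(\rho*h)$, with $h$ Schwartz. Since $\zeta\ne0$ almost everywhere, $\cP$ is dense in $L^2(\PP)$. Thus $\su$ and $\eta$ generate the same completed $\sigma$-field, and we identify functionals of $\su$ with functionals of $\eta$. Likewise $\iota_\tau$ is onto, and from now on we omit it.

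The Malliavin derivative in the direction $\rho(x-\cdot)$ acts on $f\in\cH_n$ by
\begin{equation}\label{e:D}
(\D_xf)(p_2,\dots,p_n)=\frac{\sqrt n}{2\pi}\int e^{ip_1\cdot x}\zeta(p_1)f(p)\dd p_1 .
\end{equation}
Below, $\partial_1$ applied to an expression in $\D_x$ is the derivative in $x_1$. Plancherel's identity gives
\begin{equation}\label{e:Pl}
\int\|\partial_1\D_xf\|^2\dd x\le\|f\|_\parallel^2 .
\end{equation}
By the product formula, multiplication by $\wick{\su(x)^m}$ is the operator $\sum_{a=0}^m\binom ma(\D_x^*)^a\D_x^{m-a}$.

\section{Analysis of the microscopic equation}\label{s:micro}

\subsection{Well-posedness}
Fix $\alpha\in(4\kappa,1)$ and let $\langle x\rangle=(1+|x|^2)^{1/2}$. Set
\[
\fE(w)=\sup_x\langle x\rangle^{-\alpha}e^{\kappa w(x)^2},\qquad \|w\|_{(b)}=\sup_xe^{-b\langle x\rangle}|w(x)|,
\]
and
\[
\cI(w)_t=\int_0^te^{(t-s)\Delta/2}\,\partial_1\rho^{*2}*F(w_s)\dd s .
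\]
Let $X$ be the stationary Gaussian solution of \eqref{e:SBE} with $F=0$ and $X_0=\rho*\eta$.

\begin{definition}\label{d:sol}
A solution of \eqref{e:SBE} is an adapted process $u$, continuous in $(t,x)$, such that almost surely $t\mapsto\fE(u_t)$ is locally integrable and $u=X+\cI(u)$.
\end{definition}

\begin{lemma}\label{l:stab}
Let $w=Y+\cI(w)$ and $w'=Y'+\cI(w')$ on $[0,T]$. Put $a_t=\fE(w_t)+\fE(w_t')$ and assume that $A=\int_0^Ta_t\dd t<\infty$. Then
\[
\sup_{t\le T}\|\cI(w)_t-\cI(w')_t\|_{(2)}\le\Phi(A)\int_0^Ta_t\|Y_t-Y'_t\|_{(1)}\dd t,
\]
where $\Phi$ is a finite increasing function depending only on $F,\rho,\alpha,T$.
\end{lemma}

\begin{proof}
Let $z=|\cI(w)-\cI(w')|$. By Assumption~\ref{a:F}, $\sup_t\|z_t\|_{(1)}\lesssim A$ and $z\le\cK|w-w'|$, where
\[
(\cK y)_t=C\int_0^ta_s\,e^{(t-s)\Delta/2}|\partial_1\rho^{*2}|*(\langle\cdot\rangle^\alpha y_s)\dd s .
\]
The convolutions are bounded for $\|\cdot\|_{(b)}$, uniformly in $b\in[1,3]$, and $\langle x\rangle^\alpha e^{-\varepsilon\langle x\rangle}\le\varepsilon^{-\alpha}$. Hence
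\begin{equation}\label{e:K}
\|(\cK y)_t\|_{(b')}\le C(b'-b)^{-\alpha}\int_0^ta_s\|y_s\|_{(b)}\dd s,\qquad1\le b<b'\le3 .
\end{equation}
Applying this $j$ times with increments $1/j$ gives
\[
\|(\cK^jy)_t\|_{(2)}\le\frac{(Cj^\alpha)^jA^{j-1}}{(j-1)!}\int_0^Ta_s\|y_s\|_{(1)}\dd s .
\]
The prefactors are summable because $\alpha<1$. Iterating $z\le\cK z+\cK|Y-Y'|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:WP}]
Lemma~\ref{l:stab} gives pathwise uniqueness, so it suffices to construct the solution on $[0,T]$.

\emph{Step 1: finite-dimensional approximation.} Restrict $\eta$ and $\vec\xi$ to $[-M/2,M/2)^2$ and extend them periodically. Call the results $\eta^M,\vec\xi^M$, and let $X^M$ be the corresponding linear solution. Let $\pi$ be the projection of $M$-periodic functions onto frequencies of modulus at most $N$. On its range consider
\[
\partial_tv=\tfrac12\Delta v+B(v)+\pi\nabla\cdot\vec\xi^M,\qquad B(v)=\pi\partial_1\rho*F(\rho*v),\qquad v_0=\pi\eta^M .
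\]
The field $B$ is locally Lipschitz. It is the skew operator $\partial_1$ applied to the gradient of $v\mapsto\int V(\rho*v)$, where $V'=F$, so it is divergence free. Also $\langle v,B(v)\rangle=-\int F(\rho*v)\,\partial_1(\rho*v)=0$. Therefore the SDE does not explode, and the flow of $B$ preserves the standard Gaussian measure. The inverse of this flow is the flow of $-B$, and the linear part is reversible for the same measure. By Lie--Trotter splitting, $v$ is stationary and time reversal changes $F$ into $-F$. The process $u^M=\rho*v$ satisfies
\[
u^M=Y^M+\cI(u^M),\qquad Y^M=\pi X^M-(1-\pi)\cI(u^M).
\]

\emph{Step 2: moments.} For large $M$, both $w=u^M_t$ and $w=\su$ are centred Gaussian fields with $\E|\partial^\beta w(x)|^2\le\|\partial^\beta\rho\|_{L^2}^2$. Choose $\theta\in(2/\alpha,1/(2\kappa))$. The embedding $W^{2,1}\subset L^\infty$ on a unit square $Q$ and H\"older's inequality give $\E\sup_Qe^{\theta\kappa w^2}\lesssim1$. Summing over squares,
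\begin{equation}\label{e:mom}
\E\,\fE(w)^\theta\lesssim\sum_{z\in\mathbb Z^2}\langle z\rangle^{-\alpha\theta}<\infty ,
\end{equation}
uniformly in $M$ and $N$. Note that $\theta>2$.

\emph{Step 3: the limit.} The variance of $\partial^\beta(X^M_t-X_t)(x)$ is bounded uniformly in $M,t,x$ and tends to zero pointwise. By Sobolev embedding, $\E\|X^M_t-X_t\|_{(1)}^2\to0$, boundedly in $t$. For fixed $M$, the smoothness of $\rho$ gives $\E\|(1-\pi)X^M_t\|_{(1)}^2\le\varepsilon_N$ and $\|(1-\pi)\cI(u^M)_t\|_\infty\le\varepsilon_N\int_0^T\fE(u^M_s)\dd s$, with $\varepsilon_N\to0$ as $N\to\infty$. Taking $N=N(M)$ large enough, we obtain $\E\|Y^M_t-X_t\|_{(1)}^2\to0$, boundedly in $t$.

By Lemma~\ref{l:stab} and \eqref{e:mom}, $\cI(u^M)$ is Cauchy in probability for $\sup_{t\le T}\|\cdot\|_{(2)}$. Let $z$ be its limit and set $u=X+z$. Then $u^M_t\to u_t$ in probability for each $t$, so $u$ inherits stationarity and the time reversal property. In particular \eqref{e:mom} holds for $u_t$. Now \eqref{e:K} with $(b,b')=(2,3)$ shows that $\cI(u^M)\to\cI(u)$, and so $u$ is a solution.

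Finally, $u_{t+\cdot}$ solves the equation with datum $u_t$ and the shifted noise. These have the same joint law as $(u_0,\vec\xi)$, so uniqueness gives the Markov property.
\end{proof}

\subsection{The semigroup and the generator}
Let $P_t$ be the semigroup of the process in the moving frame, $u_t(\cdot-c_1t\fe_1)$. By stationarity it is a contraction on every $L^\theta(\PP)$. Let $\cS=-\frac12|p|^2$.

\begin{lemma}\label{l:gen}
The semigroup $P_t$ is strongly continuous on $L^2(\PP)$. Its generator $\cL$ and the adjoint $\cL^*$ are defined on $\cP$, where $\cL=\cS+\cA$ and $\cL^*=\cS-\cA$, with
\begin{equation}\label{e:A}
\cA f=ic_1\Big(\sum_j\fe_1\cdot p_j\Big)f-\int F(\su(x))\,\partial_1\D_xf\dd x .
\end{equation}
Moreover, every $g\in\Dom(\cL^*)$ satisfies
\begin{equation}\label{e:energy}
\|(-\cS)^{1/2}g\|^2\le\langle g,-\cL^*g\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Since $F(u_t)$ grows polynomially in space, \eqref{e:SBE} can be tested against Schwartz functions. For $f\in\cP$, the integral in \eqref{e:A} converges in $L^2(\PP)$, because $F(Z)\in L^{2+\varepsilon}$. It\^o's formula gives $P_tf-f=\int_0^tP_s(\cS+\cA)f\dd s$. This proves strong continuity and the formula for $\cL$. By time reversal, $P_t^*$ is the semigroup associated with $-F$, which gives the formula for $\cL^*$.

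Let $h\in\cP$. Since $\cL^*$ is dissipative and $(\cL+\cL^*)h=2\cS h$,
\[
0\le\langle g-h,-\cL^*(g-h)\rangle=\langle g,-\cL^*g\rangle+2\langle g,\cS h\rangle-\langle h,\cS h\rangle .
\]
The space $\cP$ is dense and invariant under $e^{t\cS}$, so it is a core for $\cS$. Thus the right-hand side is non-negative for all $h\in\Dom(\cS)$. Take $h=\mathbf 1_{\{-\cS\le R\}}g$ and let $R\to\infty$.
\end{proof}

\section{Proof of the main result}\label{s:main}

\subsection{Main ideas and roadmap}\label{s:ideas}
We work in microscopic variables and take $\tau$ large. Set
\[
\ell=\log\tau,\qquad\Lambda=\ell^{-2},\qquad\gamma=\frac{c_2}{4\pi},\qquad r(p)^2=\tau^{-1}+\tfrac12|p|^2 ,
\]
so that $\tau^{-1}-\cS=r^2$. We use the norms
\[
\|f\|_{\pm1}=\|r^{\pm1}f\|,\qquad[f]=\|f\|_\parallel+\ell^{-1}\|f\|_1 .
\]
A functional is \emph{low} if its kernels are supported where all $|p_j|\le\Lambda$. We write $\cH_n^<$ for the low elements of $\cH_n$, and $\Pi$ for the projection onto low functionals.

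Given a macroscopic observable $\phi$, we construct a low functional $f$, close to $\phi$ in $L^2(\PP)$, on which $\cL$ acts almost as the effective generator acts on $\phi$. By \eqref{e:energy}, an error of $o(\tau^{-1/2})$ in $\|\cdot\|_{-1}$ is sufficient. Every error will be bounded by $\log\ell\sum_nn^{3/2}[f_n]$, where $f_n$ are the chaos components of $f$. This sum is of order at most $\tau^{-1/2}\ell^{-1/12}$. The power of $\ell$ to spare is what allows crude cut-offs.

The quadratic term splits one momentum into two. For $p\in(\R^2)^n$ and $q\in\R^2$ let
\[
p^q=(p_1/2+q,\ p_1/2-q,\ p_2,\dots,p_n).
\]
The map $(p,q)\mapsto p^q$ preserves Lebesgue measure, and
\begin{equation}\label{e:split}
|p^q|_\parallel^2=2|q|_\parallel^2+|p|_\parallel^2-\tfrac12|p_1|_\parallel^2,\qquad|q|^2+\tfrac12r(p)^2\le r(p^q)^2\le|q|^2+r(p)^2 .
\end{equation}
Let $w(p,q)$ be a bounded real weight, even in $p$ and in $q$, which vanishes for $|q|>\Lambda$. Define $T_w\colon\cH_n\to\cH_{n+1}$ by $T_w=0$ for $n=0$ and otherwise by
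\begin{equation}\label{e:T}
\langle g,T_wf\rangle=-i\gamma\,n\sqrt{n+1}\iint\overline{g(p^q)}\,(\fe_1\cdot p_1)\,w(p,q)f(p)\dd q\dd p .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{e:split} give
\begin{equation}\label{e:Tb}
\|T_wf\|_{-1}\lesssim n^{3/2}\sup_p\Big(\int\frac{w(p,q)^2\dd q}{r(p)^2+|q|^2}\Big)^{1/2}\|f\|_\parallel .
\end{equation}
With $\zeta_<=\zeta\mathbf 1_{|\cdot|\le\Lambda}$, the weight produced by the equation is
\[
\vartheta(p,q)=\zeta_<(p_1)\,\zeta_<(p_1/2+q)\,\zeta_<(p_1/2-q).
\]
The operators $T_\vartheta$ and $T_\vartheta^*$ are bounded on each $\cH^<_n$ and preserve low functionals. Section~\ref{s:nonq} replaces $\cA$ by $T_\vartheta-T_\vartheta^*$, Section~\ref{s:ansatz} constructs $f$, and Section~\ref{s:end} concludes.

\subsection{Estimates for the non-quadratic part of the generator}\label{s:nonq}

\begin{proposition}\label{p:red}
For $1\le n\le\ell$, $f\in\cH_n^<$ and $g\in\Dom(\cL^*)$,
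\[
\big|\langle\cL^*g,f\rangle-\langle g,(\cS+T_\vartheta-T_\vartheta^*)f\rangle\big|\lesssim n^{3/2}\log\ell\;[f]\,\|g\|_1 .
\]
\end{proposition}

\begin{proof}
Both sides are continuous in $f\in\cH_n^<$. Since $\zeta$ does not vanish on $\{|k|\le\Lambda\}$, we may assume that $f\in\cP$. By Lemma~\ref{l:gen}, we then have to bound $\cA f-(T_\vartheta-T_\vartheta^*)f$ in $\|\cdot\|_{-1}$.

Write $\su=\su_<+\su_>$, where $\su_<$ contains the frequencies $|k|\le\Lambda$. The two fields are independent, and $\Pi$ is the conditional expectation given $\su_<$. The variance of $\su_<(x)$ is at most $\Lambda^2$, and that of $\su_>(x)$ is some $\beta\in[\frac12,1]$. Put $h_x=\partial_1\D_xf\in\cH_{n-1}^<$.

\emph{Step 1: high modes.} Let $F_0(y)=\E F(y+\su_>(0))$ and $F_m=F_0^{(m)}$. The Hermite expansion in $\su_>$ and Parseval's identity read
\begin{equation}\label{e:Par}
F(y+\su_>(x))=\sum_{m\ge0}\frac{F_m(y)}{m!}\wick{\su_>(x)^m},\qquad\sum_{m\ge0}\frac{\beta^m}{m!}F_m(y)^2\le Ce^{Cy^2},
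\end{equation}
where the bound follows from Assumption~\ref{a:F}. We have $\int h_x\su_>(x)\dd x=0$, because the two factors have disjoint spectra in $x$. Hence
\[
J:=(1-\Pi)\cA f=-\sum_{m\ge1}\frac1{m!}\int b_m(x)\,\wick{\su_>(x)^m}\dd x,
\]
with $b_1(x)=(F_1(\su_<(x))-F_1(0))h_x$ and $b_m(x)=F_m(\su_<(x))h_x$ for $m\ge2$.

Let $\cS_>=-\frac12\sum_j|p_j|^2\mathbf 1_{|p_j|>\Lambda}$ be the part of $\cS$ acting on $\su_>$. Since $r^2\ge-\cS_>$,
\[
\|J\|_{-1}^2\le\int_0^\infty\langle J,e^{t\cS_>}J\rangle\dd t=\sum_{m\ge1}\frac1{m!}\int_0^\infty\E\iint b_m(x)b_m(y)\,C_t(x-y)^m\dd x\dd y\dd t,
\]
where $C_t(x)=(2\pi)^{-2}\int_{|k|>\Lambda}\zeta(k)^2e^{ik\cdot x-t|k|^2/2}\dd k$. Convolution with $C_t$ has norm at most $e^{-t\Lambda^2/2}$ on $L^2(\R^2)$. For $m\ge2$ we use Young's inequality, $|C_t|\le\beta$ and
\[
\int_0^\infty\|C_t^m\|_{L^1}\dd t\le\beta^{m-2}\int_0^\infty\|C_t\|_{L^2}^2\dd t\le\beta^{m-2}\int_{|k|>\Lambda}\frac{\zeta(k)^4}{|k|^2}\dd k\lesssim\beta^{m}\log\ell .
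\]
The bound on $F_2$ in \eqref{e:Par} gives $|F_1(y)-F_1(0)|\le C|y|e^{Cy^2}$. Summing over $m$ with \eqref{e:Par}, we find
\[
\|J\|_{-1}^2\lesssim\int\E[W_xh_x^2]\dd x,\qquad W_x=\big(\log\ell+\Lambda^{-2}\su_<(x)^2\big)e^{C\su_<(x)^2}.
\]
Since $n\Lambda^2\le\ell^{-3}$, Gaussian moment bounds give $\|W_x\|_{L^{n+1}}\lesssim\log\ell+n$. By \eqref{e:hyp}, $\|h_x\|_{L^{2+2/n}}\le e\|h_x\|$. H\"older's inequality and \eqref{e:Pl} now yield
\[
\|(1-\Pi)\cA f\|_{-1}^2\lesssim(\log\ell+n)\|f\|_\parallel^2 .
\]

\emph{Step 2: low modes.} We have $\Pi F(\su(x))=\sum_m\frac{c_m}{m!}\wick{\su_<(x)^m}$. The series converges in $L^4$ by \eqref{e:hyp}, as $|c_m|\lesssim\sqrt{m!}$ and $\Lambda$ is small. Let $g$ be low. The product formula and the identity $\D_x^{b-1}\partial_1\D_x=\frac1b\partial_1(\D_x^b)$ give
\begin{equation}\label{e:NO}
-\Big\langle g,\int F(\su(x))h_x\dd x\Big\rangle=-\sum_{m\ge1}\ \sum_{\substack{a,b\ge1\\a+b=m+1}}\frac{c_m}{a!\,b!}\int\langle\D_x^ag,\partial_1\D_x^bf\rangle\dd x .
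\end{equation}
The terms with $a=0$ are absent because they are integrals of derivatives.

The term $m=1$ and the first term of \eqref{e:A} add up to the multiplier $ic_1\sum_j(\fe_1\cdot p_j)(1-\zeta(p_j)^2)$. It is $O(|p|_\parallel|p|)$, so its contribution to $\|\cdot\|_{-1}$ is $O(\|f\|_\parallel)$.

For $m=2$, formula \eqref{e:D} shows that the term $(a,b)=(2,1)$ is $\langle g,T_\vartheta f\rangle$. After an integration by parts in $x$, the term $(1,2)$ is $-\langle T_\vartheta g,f\rangle$.

For $m\ge3$ we use two bounds, valid for $\psi\in\cH_k^<$:
\[
\|\D_x\psi\|\le\Lambda\sqrt k\,\|\psi\|,\qquad
\int\|\D_x^2\psi\|^2\dd x\le k^2\int\Big(\int_{|q|\le\Lambda}|\psi(p^q)|\dd q\Big)^2\dd p\lesssim k^2\ell\,\|\psi\|_1^2 .
\]
Both follow from \eqref{e:D} and Cauchy--Schwarz. The second also uses Plancherel's identity and $\int_{|q|\le\Lambda}r(p^q)^{-2}\dd q\lesssim\ell$.

In \eqref{e:NO}, only the component of $g$ of order $n+a-b\le n+m$ contributes. If $a\ge2$, apply the second bound to $\D_x^2g$, apply \eqref{e:Pl} to $\partial_1\D_xf$, and apply the first bound to the remaining $m-2$ factors $\D_x$. If $a=1$, integrate by parts and exchange the roles of $f$ and $g$. In both cases,
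\[
\Big|\int\langle\D_x^ag,\partial_1\D_x^bf\rangle\dd x\Big|\lesssim m\,\ell^{1/2}\Lambda^{m-2}(n+m)^{m/2}\|g\|_1\|f\|_1 .
\]
Now $\sum_{a+b=m+1}\frac{m|c_m|}{a!b!}\lesssim2^m/\sqrt{m!}$ and $(n+m)^m\le(2en)^mm!$. The terms $m\ge3$ therefore contribute at most a constant times
\[
\ell^{1/2}\sum_{m\ge3}(8en)^{m/2}\Lambda^{m-2}\,\|g\|_1\|f\|_1\lesssim n^{3/2}\ell^{-1}\|g\|_1\|f\|_1 .\qedhere
\]
\end{proof}

\subsection{The Ansatz for the resolvent}\label{s:ansatz}
For $s\in(0,1)$ define the running diffusivity
\begin{equation}\label{e:ODE}
\sd(s)=\big(12\pi\gamma^2\log(1/s)\big)^{2/3},\qquad\text{so that}\qquad-s\,\sd'(s)=\frac{8\pi\gamma^2}{\sqrt{\sd(s)}} .
\end{equation}
It is decreasing, it satisfies $|\sd(s)-\sd(s')|\lesssim|\log(s/s')|^{2/3}$, and $1\le\sd\lesssim\ell^{2/3}$ on $[\tau^{-1/2},\Lambda]$. Also $\sd(\tau^{-1/2})=D^\eff_{11}\ell^{2/3}$. In microscopic variables the effective generator will be
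\[
\bar\cL=-\tfrac12\big(\sd(\tau^{-1/2})|p|_\parallel^2+|p|_\perp^2\big).
\]

Fix $n_0\ge1$ and $C_0<\infty$; constants may now depend on them. Let $\phi\in\cH_{n_0}$ satisfy
\begin{equation}\label{e:phi}
\|\phi\|\le1,\qquad\operatorname{supp}\phi\subset\{|p|_\parallel\le C_0\tau^{-1/2}\ell^{-1/3},\ |p|_\perp\le C_0\tau^{-1/2}\}.
\end{equation}
Let $\chi$ be the indicator function of $\Omega=\{(p,q):\ell\,r(p)\le|q|\le\Lambda/2\}$. The Ansatz is
\begin{equation}\label{e:ansatz}
f=\sum_{n\ge n_0}f_n,\qquad f_{n_0}=\phi,\qquad f_{n+1}=T_{\chi\Gamma}f_n,\qquad\Gamma(q)=\frac1{\sd(|q|)\,|q|_\parallel^2+|q|_\perp^2}.
\end{equation}
By \eqref{e:split}, on $\Omega$ we have
\begin{equation}\label{e:sep}
\ell\,r(p)\le|q|\le r(p^q)\le2|q|\le\Lambda ,
\end{equation}
and all entries of $p^q$ have length at most $\Lambda$. So each $f_n$ is low, and $\ell^{n-n_0}\tau^{-1/2}\le r\le\Lambda$ on its support. In particular $f_n=0$ for $n>\ell$.

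The next lemma is the reason for restricting the splittings to $\Omega$.

\begin{lemma}\label{l:diag}
Let $W(q)$ be even and bounded on $\Omega$, and let $\psi\in\cH_n$. The kernel $T_{\chi W}\psi$ is supported on permutations of the configurations $p^q$ with $(p,q)\in\Omega$, and there
\begin{equation}\label{e:point}
(T_{\chi W}\psi)(p^q)=-\frac{2i\gamma}{\sqrt{n+1}}\,(\fe_1\cdot p_1)\,W(q)\,\psi(p).
\end{equation}
Consequently,
\begin{equation}\label{e:diag}
T_\chi^*T_{\chi W}\psi=2\gamma^2|p|_\parallel^2\Big(\int\chi W\dd q\Big)\psi .
\end{equation}
If $\mu\ge0$ is symmetric and $\mu(p^q)\le\bar\mu(p,q)$ on $\Omega$, with $\bar\mu$ symmetric in $p$, then
\begin{equation}\label{e:iso}
\int\mu\,|T_{\chi W}\psi|^2\le2\gamma^2\int|p|_\parallel^2|\psi(p)|^2\int\chi\,\bar\mu\,W^2\dd q\dd p .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:T}, $T_{\chi W}\psi$ is the symmetrisation of the function which takes at $p^q$ the value $-i\gamma n\sqrt{n+1}\,(\fe_1\cdot p_1)\chi W\psi(p)$. This is an average over the $\binom{n+1}2$ possible positions of the pair $p_1/2\pm q$. On $\Omega$ we have $|p_1/2\pm q|\ge|q|/2>|p|$, so the pair consists of the two longest entries. The terms of the average thus have disjoint supports, which gives \eqref{e:point}. For \eqref{e:diag}, insert \eqref{e:point} in \eqref{e:T}. For \eqref{e:iso}, sum over the $\binom{n+1}2$ disjoint supports. In both cases, use that the symmetrisation of $n(\fe_1\cdot p_1)^2$ is $|p|_\parallel^2$.
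\end{proof}

The $q$-integrals are evaluated in polar coordinates by means of
\begin{equation}\label{e:ang}
\int_0^{2\pi}\frac{\mathrm d\omega}{a\cos^2\omega+\sin^2\omega}=\frac{2\pi}{a^{1/2}},\qquad\int_0^{2\pi}\frac{\cos^2\omega\dd\omega}{(a\cos^2\omega+\sin^2\omega)^2}=\frac\pi{a^{3/2}} .
\end{equation}
The first identity and \eqref{e:ODE} give, for $r(p)\le\Lambda$,
\begin{equation}\label{e:delta}
\delta(p):=4\gamma^2\int\chi\Gamma\dd q=\big(\sd(\ell\,r(p))-\sd(\Lambda/2)\big)_+=\sd(r(p))+O(\log\ell).
\end{equation}
The second identity gives the a priori estimate.

\begin{lemma}\label{l:apriori}
We have $\|f-\phi\|\lesssim\ell^{-1}$ and $\sum_nn^{3/2}[f_n]\lesssim\tau^{-1/2}\ell^{-1/12}$.
\end{lemma}

\begin{proof}
Since $\Gamma\le|q|^{-2}$ on $\Omega$, we have $\int\chi\Gamma^2\dd q\le\pi(\ell r)^{-2}$. Then \eqref{e:iso} with $\mu=1$ gives $\|f_{n+1}\|\lesssim\ell^{-1}\|f_n\|$, which proves the first claim.

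Let $E_n=\int\sd(r)^{3/4}|p|_\parallel^2|f_n|^2$. By \eqref{e:split} and \eqref{e:sep}, we may apply \eqref{e:iso} to $E_{n+1}$ with $\bar\mu=2\,\sd(|q|)^{3/4}(|q|_\parallel^2+r(p)^2)$. For $\ell r\le\Lambda/2$, \eqref{e:ang} and \eqref{e:ODE} give
\[
4\gamma^2\int\chi\,\sd(|q|)^{3/4}|q|_\parallel^2\,\Gamma^2\dd q=4\pi\gamma^2\int_{\ell r}^{\Lambda/2}\frac{\mathrm ds}{s\,\sd(s)^{3/4}}=\frac12\int_{\sd(\Lambda/2)}^{\sd(\ell r)}\frac{\mathrm da}{a^{1/4}}\le\frac23\,\sd(r)^{3/4}.
\]
The part of $\bar\mu$ containing $r(p)^2$ contributes $O(\ell^{-2})\,\sd(r)^{3/4}$. Hence, for large $\tau$,
\[
E_{n+1}\le\tfrac34E_n .
\]
By \eqref{e:phi}, $E_{n_0}\lesssim\ell^{1/2}\cdot\tau^{-1}\ell^{-2/3}$. Since $\sd\ge1$, it follows that
\[
\|f_n\|_\parallel^2\le E_n\lesssim(3/4)^n\,\tau^{-1}\ell^{-1/6}.
\]
Finally, $\|\phi\|_1\lesssim\tau^{-1/2}$. Taking $\mu=r^2$ and $\bar\mu=4|q|^2\le4/\Gamma$ in \eqref{e:iso}, and using \eqref{e:delta}, we get $\|f_{n+1}\|_1^2\lesssim\ell\,\|f_n\|_\parallel^2$. The second claim follows.
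\end{proof}

\begin{proposition}\label{p:res}
The Ansatz satisfies
\[
\big\|(\tau^{-1}-\cS-T_\vartheta+T_\vartheta^*)f-(\tau^{-1}-\bar\cL)\phi\big\|_{-1}\lesssim\log\ell\,\sum_nn^{3/2}[f_n].
\]
\end{proposition}

\begin{proof}
We first prove the bound with $\chi$ in place of $\vartheta$, and then estimate $T_{\vartheta-\chi}f_n$ and $T^*_{\vartheta-\chi}f_n$.

\emph{Step 1: the main terms.} By \eqref{e:diag} and \eqref{e:delta}, $T_\chi^*f_{n+1}=\frac12\delta|p|_\parallel^2f_n$. By \eqref{e:phi} and \eqref{e:sep}, $T_\chi^*\phi=0$. Writing $\sigma=r^2+\frac12\delta|p|_\parallel^2$, we obtain
\[
(r^2-T_\chi+T_\chi^*)f=\sigma\phi+\sum_{n\ge n_0}(\sigma f_{n+1}-T_\chi f_n).
\]
On the support of $\phi$ we have $r\asymp\tau^{-1/2}$, so \eqref{e:delta} gives $\sigma=\tau^{-1}-\bar\cL+O(\log\ell)|p|_\parallel^2$. Hence
\[
\|\sigma\phi-(\tau^{-1}-\bar\cL)\phi\|_{-1}\lesssim\log\ell\,\|\phi\|_\parallel .
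\]
Let now $(p,q)\in\Omega$. By \eqref{e:point}, $(T_\chi f_n)(p^q)=\Gamma(q)^{-1}f_{n+1}(p^q)$. By \eqref{e:split} and $\delta\lesssim\ell$,
\[
\sigma(p^q)-\Gamma(q)^{-1}=\big(1+\delta(p^q)-\sd(|q|)\big)|q|_\parallel^2+O\big(\ell\,r(p)^2\big).
\]
By \eqref{e:sep} and \eqref{e:delta}, the bracket is $O(\log\ell)$ and $\ell\,r(p)^2\le\ell^{-1}r(p^q)^2$. Also $|q|_\parallel^2\le|p^q|_\parallel\,r(p^q)$. Therefore
\[
\|\sigma f_{n+1}-T_\chi f_n\|_{-1}\lesssim\log\ell\,[f_{n+1}].
\]

\emph{Step 2: the remaining splittings.} On $\Omega$ we have $|\vartheta-\chi|\lesssim\Lambda$. Outside $\Omega$ we have $|\vartheta|\le1$, and $\vartheta$ vanishes unless $|q|<\ell\,r(p)$ or $\Lambda/2<|q|\le\Lambda$. Thus
\[
\int\frac{(\vartheta-\chi)^2\dd q}{r(p)^2+|q|^2}\lesssim\Lambda^2\ell+\log\ell+1 ,
\]
and \eqref{e:Tb} gives $\|T_{\vartheta-\chi}f_n\|_{-1}\lesssim n^{3/2}\log\ell\,\|f_n\|_\parallel$.

\emph{Step 3: the remaining mergers.} Write $\vartheta-\chi=w'+w''$, with $w'=(\vartheta-1)\chi$ and $w''=\vartheta(1-\chi)$. Since $|w'|\lesssim\Lambda$, \eqref{e:Tb} and duality give
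\[
\|T_{w'}^*f_n\|_{-1}\lesssim n^{3/2}\Lambda\ell^{1/2}\|f_n\|_1\le n^{3/2}[f_n].
\]
For $w''$, we claim that
\begin{equation}\label{e:claim}
f_n(p^q)\ne0\ \text{ and }\ (p,q)\notin\Omega\quad\Longrightarrow\quad|q|\lesssim r(p).
\end{equation}
For $n=n_0$ this follows from \eqref{e:phi}. For $n>n_0$, the configuration $p^q$ is a permutation of some $\tilde p^{\tilde q}$ with $(\tilde p,\tilde q)\in\Omega$. If the pair $\tilde p_1/2\pm\tilde q$ occupied the first two positions of $p^q$, then $(p,q)$ would belong to $\Omega$. So one member of that pair is an entry of $p$, and $|p|\ge|\tilde q|/2\ge r(p^q)/4\ge|q|/4$. This proves \eqref{e:claim}.

Now apply Cauchy--Schwarz in \eqref{e:T}, using \eqref{e:claim} and $|p_1|_\parallel^2\le2|p^q|_\parallel^2$. For $g\in\cH_{n-1}$,
\[
|\langle T_{w''}g,f_n\rangle|\lesssim n^{3/2}\Big(\int|g(p)|^2\int_{|q|\lesssim r(p)}\mathrm dq\dd p\Big)^{1/2}\|f_n\|_\parallel\lesssim n^{3/2}\|g\|_1\|f_n\|_\parallel .
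\]
Summing all these bounds over $n$ completes the proof.
\end{proof}

\subsection{Resolvent convergence and proof of Theorems~\ref{t:CLT} and~\ref{t:SG}}\label{s:end}
Let $\cL^\tau$ and $\cL^\eff=-\frac12(D^\eff_{11}|p|_\parallel^2+|p|_\perp^2)$ be the generators of $P^\tau$ and $P^\eff$ on $L^2(\PP)$.

\begin{theorem}\label{t:res}
As $\tau\to\infty$, $(1-\cL^\tau)^{-1}\to(1-\cL^\eff)^{-1}$ strongly on $L^2(\PP)$.
\end{theorem}

\begin{proof}
The rescaling $\eta\mapsto\tau^{1/2}\nu_\tau^{-1/4}\eta(\tau^{1/2}R_\tau^{-1/2}\,\cdot)$ preserves $\PP$. Composition with it is a unitary operator $U_\tau$, which maps a kernel $\varphi(p)$ to a multiple of $\varphi(\tau^{1/2}R_\tau^{-1/2}p)$. We have
\[
U_\tau\cL^\tau U_\tau^{-1}=\tau\cL,\qquad U_\tau\cL^\eff U_\tau^{-1}=\tau\bar\cL .
\]
Let $\varphi\in\cH_{n_0}$, $n_0\ge1$, have norm one and a compactly supported kernel. Then $\phi=U_\tau\varphi$ satisfies \eqref{e:phi}. Let $f$ be given by \eqref{e:ansatz}.

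Take $\psi$ with $\|\psi\|=1$ and set $g=(1-\tau\cL^*)^{-1}\psi$. By \eqref{e:energy}, $\tau\|g\|_1^2\le\langle g,\psi\rangle\le1$. Propositions~\ref{p:red} and~\ref{p:res} and Lemma~\ref{l:apriori} give
\begin{align*}
\langle\psi,f\rangle=\tau\langle(\tau^{-1}-\cL^*)g,f\rangle
&=\langle g,(1-\tau\bar\cL)\phi\rangle+O\Big(\tau\|g\|_1\log\ell\sum_nn^{3/2}[f_n]\Big)\\
&=\langle\psi,(1-\tau\cL)^{-1}(1-\tau\bar\cL)\phi\rangle+O(\ell^{-1/12}\log\ell).
\end{align*}
Take the supremum over $\psi$, use $\|f-\phi\|\lesssim\ell^{-1}$ and undo the scaling. The result is
\[
\|\varphi-(1-\cL^\tau)^{-1}(1-\cL^\eff)\varphi\|\lesssim\ell^{-1/12}\log\ell\longrightarrow0 .
\]
The functions $(1-\cL^\eff)\varphi$ and the constants span a dense subspace. The resolvents are contractions and fix the constants, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:CLT} and~\ref{t:SG}]
We use the Trotter--Kato theorem \cite[Theorem~III.4.8]{EN}: for strongly continuous contraction semigroups, strong convergence of the resolvents at one positive point implies strong convergence of the semigroups, uniformly on bounded time intervals. Thus $P^\tau_tG\to P^\eff_tG$ in $L^2(\PP)$, uniformly for $t\le T$.

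The multiplier $\cL^\eff$ is negative almost everywhere on each chaos $n\ge1$, so $P^\eff_tG\to\E G$ as $t\to\infty$. By contractivity,
\[
\limsup_{\tau\to\infty}\,\sup_{t\ge T}\|P^\tau_tG-\E G\|\le\|P^\eff_TG-\E G\| .
\]
Letting $T\to\infty$ shows that the convergence is uniform in $t\ge0$. For bounded $G$ it extends to every $L^\theta$ by interpolation. Density and contractivity in $L^\theta$ then give \eqref{e:SG}.

For \eqref{e:FDD}, suppose first that $\Psi(y)=\prod_j\Psi_j(y_j)$, with $\Psi_j$ bounded and continuous. The functionals $G_j^\tau=\Psi_j(\eta(\rho_\tau*\varphi_j))$ are uniformly bounded and converge in probability to $G_j=\Psi_j(\eta(\varphi_j))$. By the Markov property, the first expectation in \eqref{e:FDD} is
\[
P^\tau_{t_1}\Big(G_1^\tau\,P^\tau_{t_2-t_1}\big(G_2^\tau\cdots P^\tau_{t_k-t_{k-1}}G_k^\tau\big)\Big),
\]
and the second has the same form. By contractivity, the convergence \eqref{e:SG} is uniform over $G$ in compact subsets of $L^2(\PP)$, and so is that of the multiplication operators $G_j^\tau$. If $\mathcal C$ is relatively compact in $L^2(\PP)$, so is $\{P^\eff_tG:t\ge0,\ G\in\mathcal C\}$, because each orbit is continuous and has a limit at infinity. Induction from the innermost factor gives convergence in $L^2$, uniformly in the times. By boundedness it holds in every $L^\theta$.

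For general $\Psi$, choose $N$ such that $\Psi/\omega$ vanishes at infinity, where $\omega(y)=\prod_j(1+y_j^2)^N$. By the Stone--Weierstrass theorem, for each $\varepsilon>0$ there is a finite sum $\tilde\Psi$ of products of compactly supported continuous functions with $|\Psi-\tilde\Psi|\le\varepsilon\omega$. Under stationarity, $u^\tau_t(\varphi_j)$ and $u^\eff_t(\varphi_j)$ are centred Gaussians of variance at most $\|\varphi_j\|_{L^2}^2$. By the inequalities of Jensen and H\"older, replacing $\Psi$ by $\tilde\Psi$ changes both expectations by $O(\varepsilon)$ in $L^\theta(\PP)$, uniformly in $\tau$ and in the times. This proves \eqref{e:FDD}.

Finally, for bounded continuous $\Psi$, the expectations given $u_0$ converge in $\PP$-probability. They therefore converge in probability under any law absolutely continuous with respect to $\PP$. Bounded convergence gives Theorem~\ref{t:CLT}.
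\end{proof}

\end{document}
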